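\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\interior}{int}

\title{Graded Ehrhart theory, zonotopes, and arithmetic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a list of vectors in a lattice $\Lambda$. Crowley and Partida showed that for unimodular $X$, the graded lattice point counts of the zonotope $Z(X)$ depend only on the matroid of $X$. They asked whether in general these counts depend only on the arithmetic matroid. We show that the answer is no, and we locate the boundary: the answer is yes for all lists with a given cokernel $G=\Lambda/\Z X$ if and only if $2G=0$. Moreover, every $\Q$-representable matroid of rank at least two underlies a counterexample, and a single arithmetic matroid can have arbitrarily many different graded counts.
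\end{abstract}

\maketitle

\section{Introduction}

The functions on a finite set of points are filtered by the degree of the polynomials that are needed to interpolate them. Reiner and Rhoades \cite{RR} applied this filtration to the lattice points in the dilates of a polytope and obtained a $q$-analogue of Ehrhart theory. For a unimodular zonotope, the resulting graded counts of all lattice points and of the interior ones are the Hilbert series of the external and internal zonotopal algebras of Holtz and Ron \cite{HR}. Crowley and Partida \cite{CP} expressed the graded counts of all dilates of such a zonotope in terms of the Tutte polynomial.

Beyond the unimodular case, the matroid does not even determine the number of lattice points. D'Adderio and Moci showed that this number is determined by the \emph{arithmetic} matroid \cite{DM1,DM2}. This led Crowley and Partida to ask whether the graded Ehrhart theory of a non-unimodular zonotope is an invariant of its arithmetic matroid \cite[Section~7]{CP}. In this article we answer their question.

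\medskip
We use the following notation. Let $U$ be a real vector space of dimension $d$ and let $\Lambda\subseteq U$ be a lattice. Let $X=(x_1,\ldots,x_N)\subseteq\Lambda$ be a list that spans $U$. Its \emph{zonotope} is
\[
 Z(X):=\Bigl\{\sum_{i=1}^N\lambda_ix_i : 0\le\lambda_i\le1\Bigr\}.
\]
For a sublist $Y\subseteq X$, let $\Z Y$ be the group that it generates and put
\[
 \rk(Y):=\dim\spa(Y),\qquad m(Y):=[\Lambda\cap\spa(Y):\Z Y].
\]
The pair of functions $(\rk,m)$ on the subsets of the index set is the \emph{arithmetic matroid} of $(X,\Lambda)$. It can be read off from the isomorphism types of the groups $\Lambda/\Z Y$, since such a group has rank $d-\rk(Y)$ and $m(Y)$ torsion elements. These isomorphism types form the \emph{matroid over $\Z$} of Fink and Moci \cite{FM}. We call the finite group $\Lambda/\Z X$ the \emph{cokernel} of $(X,\Lambda)$.

Let $P\subseteq U$ be a finite set. We write $F_j(P)$ for the space of restrictions to $P$ of polynomials of degree at most $j$, with $F_{-1}(P):=0$, and define
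\[
 H_P(q):=\sum_{j\ge0}\bigl(\dim F_j(P)-\dim F_{j-1}(P)\bigr)q^j .
\]
This is the Hilbert series of the orbit harmonics ring of $P$. It is invariant under affine isomorphisms and satisfies $H_P(1)=\abs{P}$. For $n\ge1$, the \emph{graded lattice point counts} of the zonotope are
\[
 i_{X,\Lambda}(n;q):=H_{nZ(X)\cap\Lambda}(q)
 \qquad\text{and}\qquad
 \bar\imath_{X,\Lambda}(n;q):=H_{\interior(nZ(X))\cap\Lambda}(q).
\]

\begin{Theorem}[Main Theorem]\label{Theorem:Main}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item[(i)] Suppose that $2G=0$. Let $(X,\Lambda)$ and $(X',\Lambda')$ have the same arithmetic matroid, and let both cokernels be isomorphic to $G$. Then for all $n\ge1$,
\[
 i_{X,\Lambda}(n;q)=i_{X',\Lambda'}(n;q)
 \quad\text{and}\quad
 \bar\imath_{X,\Lambda}(n;q)=\bar\imath_{X',\Lambda'}(n;q).
\]
\item[(ii)] Suppose that $2G\ne0$. Then there are pairs $(X,\Lambda_+)$ and $(X,\Lambda_-)$ with cokernel $G$ and the same matroid over $\Z$ such that for all $n\ge1$,
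\[
 i_{X,\Lambda_+}(n;q)\ne i_{X,\Lambda_-}(n;q)
 \quad\text{and}\quad
 \bar\imath_{X,\Lambda_+}(n;q)\ne\bar\imath_{X,\Lambda_-}(n;q).
\]
If $G$ is cyclic, then $Z(X)$ can be taken to be a hexagon.
\end{enumerate}
\end{Theorem}

The order of the cokernel is $m(X)$, so the Main Theorem has the following numerical form.

\begin{Corollary}\label{Corollary:Index}
Let $k\ge1$. The graded lattice point counts are invariants of the arithmetic matroid on the class of all lists with $m(X)=k$ if and only if $k\le2$.
\end{Corollary}

Our second theorem shows that counterexamples can be made from any list of rank at least two, including the unimodular ones, by refining the lattice.

\begin{Theorem}\label{Theorem:Refinement}
Let $d\ge2$ and let $X\subseteq\Z^d$ be a list that generates $\Z^d$. There are positive constants $c,C,s_0,p_0$, depending only on $X$, with the following property. Let $p\ge p_0$ be a prime, let $s$ be an integer with $s_0\le s\le p^{1/d}$, and put
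\[
 \Lambda_{p,s}:=\Z^d+\Z\cdot\tfrac1p\,(1,s,s^2,\ldots,s^{d-1}).
\]
Then the matroid over $\Z$ of $(X,\Lambda_{p,s})$ does not depend on $s$, and for all $n\ge1$,
\begin{equation}\label{eq:Degrees}
 c\,\frac{np}{s^{d-1}}\;\le\;\deg i_{X,\Lambda_{p,s}}(n;q)\;\le\;C\,\frac{np}{s^{d-1}} .
\end{equation}
\end{Theorem}

\begin{Corollary}\label{Corollary:Many}
Let $M$ be a $\Q$-representable matroid of rank at least two and let $K\ge1$. There are $K$ lattice zonotopes with underlying matroid $M$ and the same arithmetic matroid whose polynomials $i(1;q)$ have pairwise different degrees.
\end{Corollary}

\begin{Remark}\label{Remark:Optimal}
For $n=1$, the degrees in \eqref{eq:Degrees} range from the order $p^{1/d}$ to the order $p$. No larger range is possible. Indeed, let $\Lambda\supseteq\Z^d$ be any lattice in which $\Z^d$ has index $p$, let $P=Z(X)\cap\Lambda$, and let $\delta=\deg H_P$. Then $p\le\abs P\le C'p$ with $C'$ depending only on $X$. On the other hand,
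\[
 \delta+1\le\abs P\le\binom{\delta+d}{d}\le(\delta+1)^d.
\]
Hence $p^{1/d}-1\le\delta\le C'p$.
\end{Remark}

\begin{Remark}
We prove part (i) of the Main Theorem by showing that the arithmetic matroid determines the zonotope. This gives invariance, but not a formula for the graded counts. Uniqueness statements of this kind are due to Lenz \cite{Lenz} for weakly multiplicative arithmetic matroids and to Pagaria \cite{Pagaria} for $m(X)=1$. In particular, the case $G=0$ of part (i) follows from Pagaria's work.

It is also known that an arithmetic matroid can have several inequivalent representations; see \cite{Lenz,Pagaria} and the systematic study by Pagaria and Paolini \cite{PP}. The point of part (ii) and of Theorem~\ref{Theorem:Refinement} is that graded Ehrhart theory can tell such representations apart.
\end{Remark}

\subsection*{Organisation of the article}
Section~\ref{Section:Degree} explains how we separate graded counts without computing them. Section~\ref{Section:Examples} contains examples. In Section~\ref{Section:Matroids} we recover a list, and in the case $2G=0$ also its lattice, from the arithmetic matroid. The results stated above are proved in Section~\ref{Section:Proofs}.

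\section{The interpolation degree}\label{Section:Degree}

For a non-empty finite set $P\subseteq U$, let $\delta(P):=\deg H_P(q)$. This is the least $j$ such that every function on $P$ is the restriction of a polynomial of degree at most $j$. We call it the \emph{interpolation degree} of $P$.

The idea behind all of our counterexamples is the following. The multiplicities $m(Y)$ only record how $\Lambda$ meets the subspaces spanned by sublists of $X$. The interpolation degree is large as soon as the zonotope contains many lattice points on \emph{some} line, and the direction of this line need not lie in any proper subspace of that kind. We will use the following elementary facts.

\begin{Lemma}\label{Lemma:Degree}
Let $P\subseteq U$ be finite and non-empty.
\begin{enumerate}
\item[(a)] If $P$ contains $\ell$ collinear points, then $\delta(P)\ge\ell-1$.
\item[(b)] Suppose that a linear form $\eta$ takes at most $a$ values on $P$, and that each non-empty set $P\cap\eta^{-1}(t)$ has interpolation degree at most $b$. Then $\delta(P)\le a-1+b$.
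\item[(c)] If $\eta_1,\ldots,\eta_d$ is a basis of $U^*$ and $\eta_j$ takes at most $a_j$ values on $P$, then $\delta(P)\le\sum_j(a_j-1)$.
\item[(d)] If $P'\subseteq U'$ is another finite set, then $H_{P\times P'}=H_PH_{P'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), consider a polynomial that equals $1$ at one of the $\ell$ points and vanishes at the others. Its restriction to the line is non-zero and has $\ell-1$ roots.

For (b), let $u\in P$. Choose a polynomial of degree at most $b$ that equals $1$ at $u$ and vanishes at the other points of $P\cap\eta^{-1}(\eta(u))$. Multiply it by the factors $\eta-t$, where $t$ runs over the values of $\eta$ on $P$ other than $\eta(u)$. The product restricts to a non-zero multiple of the indicator function of $u$.

For (c), the product of all factors $\eta_j-t$ with $t\in\eta_j(P)\setminus\{\eta_j(u)\}$ has the same property.

For (d), note that $F_j(P\times P')=\sum_{a+b=j}F_a(P)\otimes F_b(P')$. Choose bases of the functions on $P$ and on $P'$ that are adapted to the two filtrations. Their products form a basis that is adapted to the filtration on $P\times P'$.
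\end{proof}

\section{Examples}\label{Section:Examples}

\begin{Example}\label{Example:Five}
Let $X=((1,0),(0,1))$ and $\Lambda_a=\Z^2+\Z\cdot\frac15(1,a)$ for $a\in\{1,2\}$. In both lattices the two vectors are primitive and $m(X)=5$, so the arithmetic matroids agree. We claim that
\begin{align*}
 i_{X,\Lambda_1}(1;q)&=1+2q+2q^2+q^3+q^4+q^5,\\
 i_{X,\Lambda_2}(1;q)&=1+2q+3q^2+2q^3 .
\end{align*}
After scaling by $5$, each point set consists of the corners of the square $[0,5]^2$ and four interior points.

For $a=1$, six points lie on the line $x=y$ and two do not. A polynomial of degree $j\le5$ that vanishes at the six points is divisible by $x-y$. Hence $\dim F_j=(j+1)+\min(j,2)$ for $0\le j\le5$, which gives the first formula.

For $a=2$, the interior points are $(1,2)$, $(2,4)$, $(3,1)$ and $(4,3)$. The conics through the corners are $\lambda x(x-5)+\mu y(y-5)$, and no non-zero one contains both $(1,2)$ and $(2,4)$. So $\dim F_2=6$. The cubic
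\[
 (2x-y)(2x-y-5)(2x-y-10)
\]
vanishes at all points except $(0,5)$, and the cubic
\[
 y\,(2x-y-5)(x+2y-10)
\]
vanishes at all points except $(1,2)$. The point set is invariant under the rotation $(x,y)\mapsto(5-y,x)$, and these two points represent its two orbits. So $\dim F_3=8$, which gives the second formula.

The coefficients of $q^0$ and $q^1$ in $i_{X,\Lambda}(1;q)$ are always $1$ and $d$. Thus invariance fails in the lowest possible degree.
\end{Example}

\begin{Example}
The non-unimodular zonotope considered in \cite[Example~7.2]{CP} is the diamond given by $X=((1,-1),(1,1))\subseteq\Z^2$. Its cokernel is $\Z/2\Z$, so it falls under part (i) of the Main Theorem.
\end{Example}

\begin{Example}
Let $X=((1,0),(0,1),(7,6))$ and $\Lambda_\pm=\Z^2+\Z\cdot\frac13(1,\pm1)$. Both cokernels are $\Z/3\Z$, and the hexagon $Z(X)$ contains $46$ points of either lattice. For $\Lambda_+$, there are $22$ of them on the line $x-y=1$, so the graded count has degree at least $21$. For $\Lambda_-$, they lie on $10$ parallel lines with at most $8$ points each, so the degree is at most $16$. This is the case $k=3$ of Proposition~\ref{Proposition:Hexagon} below.
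\end{Example}

\section{Arithmetic matroids}\label{Section:Matroids}

Replacing a vector $x\in X$ by $-x$ translates $Z(X)$ by the lattice vector $-x$ and leaves all groups $\Z Y$ unchanged. It therefore affects neither the arithmetic matroid nor the graded counts.

The next lemma is known; see \cite{Pagaria}. Its proof is the classical spanning forest argument from the theory of unique representability \cite{BL}, which we include for completeness.

\begin{Lemma}\label{Lemma:Signs}
Let $(X,\Lambda)$ and $(X',\Lambda')$ have the same arithmetic matroid. After changing the signs of some vectors of $X'$, there is a linear isomorphism $U\to U'$ that maps $x_i$ to $x_i'$ for all $i$.
\end{Lemma}

\begin{proof}
Choose a basis $B\subseteq X$ of $U$. The corresponding sublist $B'\subseteq X'$ is a basis of $U'$. In these bases, and after reordering, the two lists are given by matrices $[I\,|\,A]$ and $[I\,|\,A']$.

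The absolute value of the maximal minor of $[I\,|\,A]$ that belongs to a sublist $Y$ equals $m(Y)/m(B)$ if $\rk(Y)=d$, and it is zero otherwise. Hence corresponding square minors of $A$ and $A'$ have the same absolute value. In particular, this holds for the entries.

Let $\Gamma$ be the bipartite graph whose vertices are the rows and columns of $A$ and whose edges are the non-zero entries. Sign changes in $X'$ allow us to negate any row or column of $A'$. We may therefore assume that $A$ and $A'$ agree on a spanning tree of each component of $\Gamma$. Let $\Gamma_0$ be the subgraph of all edges on which they agree.

Suppose that $\Gamma_0\ne\Gamma$. Among the edges outside $\Gamma_0$, choose an edge $e$ whose ends have the smallest distance in $\Gamma_0$. Together with a shortest path in $\Gamma_0$ between its ends, $e$ forms a cycle. This cycle has no chord in $\Gamma$: a chord in $\Gamma_0$ would shorten the path, and a chord outside $\Gamma_0$ would contradict the choice of $e$.

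Consequently, the minor of $A$ on the rows and columns of the cycle has exactly two non-zero terms $\alpha$ and $\beta$, where $\alpha$ is the one that involves $e$. The corresponding minor of $A'$ is $-\alpha+\beta$. But $\abs{\alpha+\beta}=\abs{-\alpha+\beta}$ is impossible for non-zero real numbers. Hence $A=A'$.
\end{proof}

It remains to recover the lattice. This is the only step that uses the hypothesis $2G=0$.

\begin{Lemma}\label{Lemma:Binary}
Let $X$ span $U$ and generate a lattice $L$. Let $\Lambda$ and $\Lambda'$ be lattices between $L$ and $\frac12L$. If $(X,\Lambda)$ and $(X,\Lambda')$ have the same arithmetic matroid, then $\Lambda=\Lambda'$.
\end{Lemma}

\begin{proof}
The lattice $\Lambda$ is determined by the subspace $V:=2\Lambda/2L$ of the $\F_2$-vector space $L/2L$. Since $X$ generates $L$, it has a sublist $B$ that reduces to a basis of $L/2L$. We use this basis to identify $L/2L$ with $\F_2^B$.

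Let $Y\subseteq B$ and put $L_Y:=L\cap\spa(Y)$ and $\Lambda_Y:=\Lambda\cap\spa(Y)$. The group $L_Y$ has rank at most $\abs Y$ and contains $Y$. Its image in $L/2L$ is therefore the coordinate subspace $\F_2^Y$.

The map $\lambda\mapsto2\lambda+2L$ sends $\Lambda_Y$ to $V\cap\F_2^Y$ and has kernel $L_Y$. It is onto $V\cap\F_2^Y$, because an element $u\in L_Y$ whose class lies in $V$ belongs to $2\Lambda$, so that $u/2\in\Lambda_Y$. It follows that
\[
 m(Y)=[\Lambda_Y:L_Y]\,[L_Y:\Z Y]=\abs{V\cap\F_2^Y}\cdot[L_Y:\Z Y].
\]
The last factor does not depend on $\Lambda$. Thus the arithmetic matroid determines $\abs{V\cap\F_2^Y}$ for every $Y\subseteq B$. By inclusion--exclusion, it determines the number of vectors in $V$ whose support is exactly $Y$. Over $\F_2$ a vector is determined by its support, so $V$ is determined.
\end{proof}

\section{Proofs}\label{Section:Proofs}

We begin with the hexagons that are needed for part (ii) of the Main Theorem.

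\begin{Proposition}\label{Proposition:Hexagon}
Let $k\ge3$ and put
\[
 X=\bigl((1,0),\,(0,1),\,(2k+1,2k)\bigr),\qquad
 \Lambda_\pm=\Z^2+\Z\cdot\tfrac1k(1,\pm1).
\]
Then $(X,\Lambda_+)$ and $(X,\Lambda_-)$ have cokernel $\Z/k\Z$ and the same matroid over $\Z$. For every $n\ge1$, both $i_{X,\Lambda_+}(n;q)$ and $\bar\imath_{X,\Lambda_+}(n;q)$ have a non-zero term whose degree exceeds the degrees of all terms of $i_{X,\Lambda_-}(n;q)$ and $\bar\imath_{X,\Lambda_-}(n;q)$.
\end{Proposition}

\begin{proof}
\emph{Step 1. The matroids over $\Z$ agree.}
We have $\Z X=\Z^2$, so both cokernels are cyclic of order $k$. The three vectors of $X$ are primitive in $\Z^2$. They are annihilated by the integral linear forms $y$, $x$ and $2kx-(2k+1)y$, respectively. At $(1,\pm1)$, each of these forms takes a value that is a unit modulo $k$. Hence a point $z+\frac jk(1,\pm1)$ with $z\in\Z^2$ can lie on one of the three lines only if $k$ divides $j$. So all three vectors are primitive in $\Lambda_\pm$.

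It follows that $\Lambda_\pm/\Z Y\cong\Z$ if $\abs Y=1$, and that $\Lambda_\pm/\Z Y$ is cyclic of order $k\,[\Z^2:\Z Y]$ if $\abs Y\ge2$. These groups do not depend on the sign.

\emph{Step 2. A lower bound for $\Lambda_+$.}
Let $\eta:=x-y$. On $nZ(X)$, the form $\eta$ ranges over $[-n,2n]$ and $y$ ranges over $[0,n(2k+1)]$. The points $n(1,0)$ and $n(2k+2,2k+1)$ belong to $nZ(X)\cap\Z^2$ and lie on the line $\eta=n$. This is not a supporting line, so the open segment between the two points lies in the interior of $nZ(X)$. Since $\frac1k(1,1)\in\Lambda_+$, the open segment contains $nk(2k+1)-1$ points of $\Lambda_+$. By Lemma~\ref{Lemma:Degree}(a), both graded counts for $\Lambda_+$ have degree at least
\begin{equation}\label{eq:Lower}
 nk(2k+1)-2 .
\end{equation}

\emph{Step 3. An upper bound for $\Lambda_-$.}
Let $g:=\gcd(2,k)$. Then $\eta(\Lambda_-)=\frac gk\Z$, so $\eta$ takes at most $3nk/g+1$ values on $nZ(X)\cap\Lambda_-$.

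If $\eta$ vanishes at $z+\frac jk(1,-1)$ with $z\in\Z^2$, then $2j/k\in\Z$ and hence $j/k\in\frac1g\Z$. So on each level line of $\eta$, the $y$-coordinates of distinct points of $\Lambda_-$ differ by at least $1/g$. Such a line therefore contains at most $gn(2k+1)+1$ points of $nZ(X)\cap\Lambda_-$. By Lemma~\ref{Lemma:Degree}(b) and univariate interpolation, neither graded count for $\Lambda_-$ has a term of degree greater than
\begin{equation}\label{eq:Upper}
 3nk/g+gn(2k+1).
\end{equation}

The difference between \eqref{eq:Lower} and \eqref{eq:Upper} is $nD-2$, where
\[
 D=(k-g)(2k+1)-3k/g .
\]
For odd $k\ge3$ we have $D=2k^2-4k-1\ge5$. For even $k\ge4$ we have $D=2k^2-\frac92k-2\ge12$. So the difference is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Main} (Main Theorem)]
(i) By Lemma~\ref{Lemma:Signs} and the observation before it, we may assume that $U=U'$ and $X=X'$. Let $L:=\Z X$. Since $2G=0$, both $\Lambda$ and $\Lambda'$ lie between $L$ and $\frac12L$. Lemma~\ref{Lemma:Binary} gives $\Lambda=\Lambda'$, and the claim follows.

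(ii) Since $2G\ne0$, we can write
\[
 G\cong\Z/k\Z\oplus\Z/k_1\Z\oplus\cdots\oplus\Z/k_r\Z
\]
with $k\ge3$ and $k_1,\ldots,k_r\ge2$. If $G$ is cyclic we take $r=0$. Take the list and the lattices of Proposition~\ref{Proposition:Hexagon}. Replace the lattices by $\Lambda_\pm\oplus\Z^r$, and append to the list the vectors $k_1e_1,\ldots,k_re_r$ of the second summand.

The cokernels are now isomorphic to $G$. Every quotient by a sublist splits as a direct sum, so the two matroids over $\Z$ still agree. The zonotope is the product of the hexagon and the box $\prod_j[0,k_j]$. By Lemma~\ref{Lemma:Degree}(d), the polynomials $i(n;q)$ and $\bar\imath(n;q)$ of the hexagon are multiplied by
\[
 \prod_{j=1}^r(1+q+\cdots+q^{nk_j})
 \qquad\text{and}\qquad
 \prod_{j=1}^r(1+q+\cdots+q^{nk_j-2}),
\]
respectively. These factors are non-zero and are the same for both lattices. The claim follows from Proposition~\ref{Proposition:Hexagon}.
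\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:Index}]
For $k\le2$ there is only one group of order $k$, and it satisfies $2G=0$. For $k\ge3$, apply part (ii) of the Main Theorem to $G=\Z/k\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Refinement}]
We write $v:=(1,s,\ldots,s^{d-1})$, $\Lambda:=\Lambda_{p,s}$ and $t:=p/s^{d-1}$. The assumption $s^d\le p$ implies $t\ge p^{1/d}\ge s$. The index of $\Z^d$ in $\Lambda$ is $p$. We take $s_0\ge2$.

\emph{Step 1. The matroid over $\Z$.}
For each of the finitely many hyperplanes $H$ spanned by sublists of $X$, fix a non-zero integral linear form $\eta_H$ that vanishes on $H$. The integer $\eta_H(v)$ is the value at $s$ of a fixed non-zero polynomial of degree less than $d$. It is non-zero if $s_0$ is large. Its absolute value is $O(p^{1-1/d})$, which is less than $p$ if $p_0$ is large. Thus $p$ does not divide $\eta_H(v)$, and therefore $\Lambda\cap H=\Z^d\cap H$.

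If $\rk(Y)<d$, then $\spa(Y)$ lies in one of these hyperplanes. So $\Lambda/\Z Y$ and $\Z^d/\Z Y$ have the same rank and the same torsion subgroup.

If $\rk(Y)=d$, then $\Z^d/\Z Y$ is a subgroup of index $p$ in $\Lambda/\Z Y$. For large $p_0$ its order is prime to $p$, so $\Lambda/\Z Y\cong\Z/p\Z\oplus\Z^d/\Z Y$.

In both cases the isomorphism type of $\Lambda/\Z Y$ does not depend on $s$.

\emph{Step 2. The lower bound.}
Fix a basis $B\subseteq X$ of $\R^d$ and write $v=\sum_{b\in B}\lambda_bb$. Then $\max_b\abs{\lambda_b}\le C_1s^{d-1}$, where $C_1$ depends only on $X$. Let $u:=n\sum_{\lambda_b<0}b$. For each integer $j$ with $0\le j\le nt/C_1$, all coordinates of the point $u+\frac jpv$ in the basis $B$ lie in $[0,n]$. These points are collinear and belong to $nZ(X)\cap\Lambda$. By Lemma~\ref{Lemma:Degree}(a),
\[
 \deg i_{X,\Lambda}(n;q)\ge\lfloor nt/C_1\rfloor\ge\frac{nt}{2C_1},
\]
provided that $p_0\ge C_1^d$.

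\emph{Step 3. The upper bound.}
Write $p=a_1+a_2s+\cdots+a_ds^{d-1}$ with integers $0\le a_j<s$ for $j<d$ and $0\le a_d\le t$. For $z\in\R^d$, define
\[
 \eta_j(z):=sz_j-z_{j+1}\quad(1\le j<d),\qquad
 \eta_d(z):=a_1z_1+\cdots+a_dz_d .
\]
The common kernel of $\eta_1,\ldots,\eta_{d-1}$ is $\R v$, and $\eta_d(v)=p$. Hence these $d$ forms are linearly independent and take integer values on $\Lambda$.

All their coefficients have absolute value at most $t$. So each $\eta_j$ maps $nZ(X)$ to an interval of length
\[
 n\sum_{x\in X}\abs{\eta_j(x)}\le nt\sum_{x\in X}\|x\|_1 .
\]
By Lemma~\ref{Lemma:Degree}(c), $\deg i_{X,\Lambda}(n;q)\le d\,nt\sum_{x\in X}\|x\|_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:Many}]
Let $d$ be the rank of $M$ and represent $M$ by a list $X\subseteq\Q^d$. The group $\Z X$ is a lattice, which we identify with $\Z^d$. Let $c,C,s_0,p_0$ be as in Theorem~\ref{Theorem:Refinement}. Choose an integer $R\ge\max(2,s_0)$ with $R^{d-1}>C/c$, and a prime $p\ge\max(p_0,R^{Kd})$.

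The pairs $(X,\Lambda_{p,s})$ with $s=R,R^2,\ldots,R^K$ have the same arithmetic matroid, and their underlying matroid is $M$. For $n=1$, the $K$ intervals in \eqref{eq:Degrees} are pairwise disjoint.
\end{proof}

\end{document}
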